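\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[The Bringmann--Manschot formula without Farey arcs]{The exact formula of Bringmann and Manschot without Farey arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Euler numbers of moduli spaces of rank 2 sheaves on $\mathbb P^2$ are governed by two mixed mock modular forms. Bringmann and Manschot found an exact formula for their Fourier coefficients by extending the Circle Method. We give a short proof of this formula which has no Farey dissection and no error terms. A sign-reversing involution writes each coefficient as a sum of integrals over complete horocycles, and each integral is evaluated exactly. The required convergence follows from the trivial bound for a theta function.
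\end{abstract}
\maketitle

\section{Introduction and Statement of Results}

Class numbers of binary quadratic forms appear in gauge theory through the work of Vafa and Witten \cite{VW} on $S$-duality. Denote by $H(n)$ the Hurwitz class number, with $H(0)=-\frac1{12}$, and by $\eta$ the Dedekind eta-function. Writing $e(x):=e^{2\pi ix}$ and $q:=e(\tau)$ for $\tau$ in the upper half-plane $\HH$, we set, for $j\in\{0,1\}$,
\[
h_j(\tau):=\sum_{n=0}^\infty H(4n+3j)q^{n+\frac{3j}4},\qquad
f_j(\tau):=\frac{h_j(\tau)}{\eta^6(\tau)}=\sum_{n=0}^\infty\alpha_j(n)q^{n-\frac{j+1}4}.
\]
Up to an explicit eta-quotient, $3f_0$ and $3f_1$ generate the Euler numbers of the moduli spaces of rank 2 sheaves on $\mathbb P^2$ (see \cite[Proposition 1.1]{BM}). The main theorem of Bringmann and Manschot \cite[Theorem 1.2]{BM} expresses $\alpha_j(n)$ as a convergent series. The purpose of this paper is to prove that theorem more simply.

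The model for such series is Rademacher's formula for the partition function \cite{Ra1}, which perfected the Circle Method of Hardy and Ramanujan \cite{HR}. The functions $f_j$ are not modular, and their transformation law contains Mordell-type integrals. Following Bringmann and Mahlburg \cite{BMa}, the proof in \cite{BM} cuts a circle into Farey arcs, truncates these integrals, and symmetrizes the arcs. It then approximates the remaining integrals by Bessel functions and lets the order of the dissection tend to infinity. Each approximation creates an error which has to be bounded uniformly over all arcs. Ferrari and Reys \cite{FR} applied the same method to black hole degeneracies. Bringmann and Nazaroglu \cite{BN} treated rank 3 with Rademacher's path along Ford circles, again truncating the integrals and bounding the errors.

For modular forms of negative weight there are shorter arguments. Gun and Oesterl\'e \cite[\S1]{GO} pass to the limit in Rademacher's path first, and then integrate exactly over complete Ford circles. Alternatively, one may multiply by a Poincar\'e series to obtain a modular form of weight 2, whose constant term vanishes; see \cite[\S2]{GO} and Pribitkin and Williams \cite{PW}. In \cite[Lemma 3]{PW} this vanishing is deduced from the fact that $\tau\mapsto-1/\tau$ interchanges $\rho:=e(\frac13)$ and $\rho+1$. Our proof builds on both ideas. We observe that the interchange argument, applied to one coset at a time, needs no modularity but only a growth condition (Proposition \ref{prop:horo}). We also observe that $f_j$ satisfies this condition for a simple reason, which does not involve Mordell-type integrals (Lemma \ref{lem:growth}).

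The statement of the formula needs some notation. For coprime integers $h$ and $k\geq1$, fix $h'$ with $hh'\equiv-1\pmod k$, choosing $4\mid h'$ when $k$ is odd. Let $\omega_{h,k}$ be the exponential of $\pi i$ times the Dedekind sum of $(h,k)$, and abbreviate $\omega_s:=\omega_{sh/(s,k),\,k/(s,k)}$ for $s\in\{1,2,4\}$. The multipliers $\psi_{j\ell}=\psi_{j\ell}(h,h',k)$ are given by
\begin{equation}\label{psi}
\begin{pmatrix}\psi_{00}&\psi_{01}\\ \psi_{10}&\psi_{11}\end{pmatrix}
:=-\begin{pmatrix}\omega_1^4\omega_2^5\omega_4^{-2}&0\\0&\omega_1^6\omega_2^{-1}\omega_4^2\end{pmatrix}M,
\end{equation}
where, according as $2\nmid k$, $2\|k$, or $4\mid k$,
\[
M:=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad
\begin{pmatrix}0&e\big(\frac{h'}{4k}\big)\\1&0\end{pmatrix},\qquad\text{or}\qquad
\begin{pmatrix}1&0\\0&e\big(\frac{h'}{4k}\big)\end{pmatrix}.
\]
The associated Kloosterman sums are
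\[
K_{j,\ell}(n,m;k):=\sum_{\substack{0\leq h<k\\(h,k)=1}}\psi_{j\ell}(h,h',k)\,e\left(-\frac{hn}k-\frac{h'm}{4k}\right).
\]
For $g\in\Z$ and $u\in\R$, put
\[
f_{k,g}(u):=\begin{cases}
\pi^2\sinh^{-2}\left(\frac{\pi u}k-\frac{\pi ig}{2k}\right)&\text{if }2k\nmid g,\\[1ex]
\pi^2\sinh^{-2}\left(\frac{\pi u}k\right)-\frac{k^2}{u^2}&\text{if }2k\mid g.
\end{cases}
\]
As usual, $I_\nu$ is the modified Bessel function of order $\nu$.

\begin{theorem}[Bringmann--Manschot]\label{th:main}
Let $j\in\{0,1\}$, $n\geq1$, and $N:=4n-(j+1)$. Then
\begin{align*}
\alpha_j(n)={}&-\frac\pi6N^{-\frac54}\sum_{k=1}^\infty\frac{K_{j,0}(n,0;k)}kI_{\frac52}\left(\frac\pi k\sqrt N\right)
+\frac1{\sqrt2}N^{-\frac32}\sum_{k=1}^\infty\frac{K_{j,0}(n,0;k)}{\sqrt k}I_3\left(\frac\pi k\sqrt N\right)\\
&-\frac1{8\pi}N^{-\frac74}\sum_{k=1}^\infty\ \sum_{\ell\in\{0,1\}}\ \sum_{\substack{-k<g\leq k\\g\equiv\ell\ (\mathrm{mod}\ 2)}}\frac{K_{j,\ell}(n,g^2;k)}{k^2}\,\mathcal I_{k,g}(n),
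\end{align*}
where
\[
\mathcal I_{k,g}(n):=\int_{-1}^1f_{k,g}\left(\frac u2\right)I_{\frac72}\left(\frac\pi k\sqrt{N(1-u^2)}\right)\left(1-u^2\right)^{\frac74}du.
\]
Each of the three series in $k$ converges absolutely.
\end{theorem}

\noindent Three remarks are in order.
\begin{enumerate}
\item The only deep input is Zagier's theorem on the modularity of class numbers, which is also the starting point of \cite{BM}. Beyond it we use classical facts on the eta, theta, and Gamma functions. No result of \cite{BM} is assumed.
\item The table of the $\psi_{j\ell}$ in the arXiv version of \cite{BM} has three misprinted exponents. It shows $\omega_2^{-2}$ for $\omega_2^{-1}$ in $\psi_{10}$ ($2\|k$) and in $\psi_{11}$ ($4\mid k$), and $\omega_4$ for $\omega_4^2$ in $\psi_{11}$ ($2\nmid k$). The values (\ref{psi}) are those which result from the theta multipliers listed there, and we verify them in Lemma \ref{lem:mult}.
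\item The proof does not use the sign of $N$. If $N^{-\nu/2}I_\nu(x\sqrt N)$ is read as a power series in $N$, then the formula also gives $\alpha_j(0)$ for $n=0$, and it gives zero for $n<0$.
\end{enumerate}

In Section \ref{sec:class} we recall Zagier's theorem and deduce the bound for $f_j$. Section \ref{sec:exact} contains the transformation formulas, the involution argument, and the proof of Theorem \ref{th:main}.

\section{Generating functions of class numbers}\label{sec:class}

Throughout, $y:=\im(\tau)$, and complex powers take their principal values. We write $\Gamma:=\mathrm{SL}_2(\Z)$, $S:=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, $T:=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, and $\Gamma_\infty:=\{\pm T^r:r\in\Z\}$. The theta functions $\Theta_j(\tau):=\sum_{r\in j+2\Z}q^{r^2/4}$ satisfy the trivial bound
\begin{equation}\label{trivial}
|\Theta_j(\tau)|\leq\sum_{r\in\Z}e^{-\frac{\pi r^2y}2}\leq1+\sqrt{2/y}.
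\end{equation}
Hence
\[
\mathcal H_j(\tau,\sigma):=h_j(\tau)+\frac1{4\sqrt2\pi}\int_0^\infty\frac{\Theta_j(\sigma+it)}{(t-i(\tau+\sigma))^{\frac32}}\,dt
\]
is holomorphic on $\HH\times\HH$. The completion of $h_j$ is $\widehat h_j(\tau):=\mathcal H_j(\tau,-\overline\tau)$.

We form the column vectors $\mathbf\Theta:=(\Theta_0,\Theta_1)^{\mathsf T}$ and $\widehat{\mathbf h}:=(\widehat h_0,\widehat h_1)^{\mathsf T}$. For every $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$ there is a unitary matrix $U_\gamma$ such that
\begin{equation}\label{zagier}
\mathbf\Theta(\gamma\tau)=(c\tau+d)^{\frac12}\,U_\gamma\mathbf\Theta(\tau),\qquad
\widehat{\mathbf h}(\gamma\tau)=(c\tau+d)^{\frac32}\,\overline{U_\gamma}\,\widehat{\mathbf h}(\tau).
\end{equation}
The first law is classical. The second is Zagier's theorem \cite{Za,HZ}, in the vector-valued form recorded in \cite[Section 2]{BN}.

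Let $L$ be the horizontal segment from $\rho$ to $\rho+1$, and let $\Gamma L$ be the union of its images under $\Gamma$. The next lemma replaces all the estimates on Farey arcs.

\begin{lemma}\label{lem:growth}
On $\Gamma L$ we have $y\leq2/\sqrt3$ and $f_j(\tau)\ll y^{\frac12}$.
\end{lemma}

\begin{proof}
The first claim holds because $\im(\gamma w)\leq\max(\im(w),1/\im(w))$ for $\gamma\in\Gamma$ and $w\in\HH$. The functions $y^{\frac34}\|\widehat{\mathbf h}(\tau)\|$ and $y^{-\frac32}|\eta(\tau)|^{-6}$ are continuous and $\Gamma$-invariant. As $L$ is compact, they are bounded on $\Gamma L$. Moreover, by (\ref{trivial}) and the boundedness of $y$,
\[
\widehat h_j(\tau)-h_j(\tau)\ll y^{-\frac12}\int_0^\infty\frac{dt}{(t+2y)^{\frac32}}\ll y^{-1}.
\]
Thus $f_j(\tau)\ll\big(y^{-\frac34}+y^{-1}\big)y^{\frac32}\ll y^{\frac12}$.
\end{proof}

\section{The exact formula for $\alpha_j(n)$}\label{sec:exact}

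Given $h$, $h'$, $k$ as in the introduction and $\re(z)>0$, we use the notation
\[
\gamma_{h,k}:=\begin{pmatrix}h&-\frac{hh'+1}k\\k&-h'\end{pmatrix}\in\Gamma,\qquad
w:=\frac{h'+iz}k,\qquad
\gamma_{h,k}w=\frac hk+\frac i{kz},\qquad
\kappa:=\frac\pi{2k}.
\]

\subsection{Transformation formulas}

The formulas of this subsection are known (see \cite[Subsection 3.1]{BM}), and we prove them to keep the paper self-contained. Let $\tau=\gamma_{h,k}w$. Dedekind's transformation law (see \cite{Ra2}) reads
\begin{equation}\label{eta}
\eta(\tau)=\omega_{h,k}^{-1}\,e\left(\frac h{24k}\right)\sqrt z\,e^{-\frac{\pi z}{12k}}\prod_{m=1}^\infty\big(1-e(mw)\big).
\end{equation}
Since $kw-h'=iz$, setting $(\chi_{j\ell}):=e(\frac18)U_{\gamma_{h,k}}$ turns (\ref{zagier}) into
\begin{equation}\label{chi}
\Theta_j(\tau)=\sqrt z\sum_{\ell\in\{0,1\}}\chi_{j\ell}\,\Theta_\ell(w),\qquad
\widehat h_j(\tau)=-z^{\frac32}\sum_{\ell\in\{0,1\}}\overline{\chi_{j\ell}}\,\widehat h_\ell(w).
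\end{equation}
The first lemma serves only to identify the explicit values (\ref{psi}).

\begin{lemma}\label{lem:mult}
We have $\psi_{j\ell}=-\omega_{h,k}^6\,e\big(\frac{jh}{4k}\big)\overline{\chi_{j\ell}}$.
\end{lemma}

\begin{proof}
Put $Q:=e(\frac w4)=e(\frac{h'}{4k})e^{-\kappa z}$ and let $z\to+\infty$. For $s\in\{1,2,4\}$ and $v:=(s,k)$, apply (\ref{eta}) with $(\frac{sh}v,\frac kv,\frac{vz}s)$ in place of $(h,k,z)$. This gives
\[
\eta(s\tau)=\omega_s^{-1}\,e\left(\frac{sh}{24k}\right)\sqrt{\frac{vz}s}\,e^{-\frac{\pi v^2z}{12sk}}\prod_{m=1}^\infty\left(1-Q_s^m\right).
\]
Here $Q_s=O(Q^4)$ for even $k$. For odd $k$ the role of $h'$ is taken by $h'/s$, so that $Q_s=Q^{4/s}$. We insert this into the classical identities $\Theta_0(\tau)=\frac{\eta^5(2\tau)}{\eta^2(\tau)\eta^2(4\tau)}$ and $\Theta_1(\tau)=\frac{2\eta^2(4\tau)}{\eta(2\tau)}$. With $\varepsilon_0:=\omega_1^2\omega_2^{-5}\omega_4^2$ and $\varepsilon_1:=e(\frac h{4k})\omega_2\omega_4^{-2}$, we find
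\[
\frac1{\sqrt z}\left(\frac{\Theta_0(\tau)}{\varepsilon_0},\frac{\Theta_1(\tau)}{\varepsilon_1}\right)=O\left(Q^2\right)+
\begin{cases}
\frac1{\sqrt2}(1+2Q,\,1-2Q)&\text{if }2\nmid k,\\
(2e^{-\kappa z},\,1)&\text{if }2\|k,\\
(1,\,2e^{-\kappa z})&\text{if }4\mid k.
\end{cases}
\]
By (\ref{chi}) we also have $\Theta_j(\tau)/\sqrt z=\chi_{j0}+2\chi_{j1}Q+O(Q^2)$. Hence $\chi_{j\ell}=\varepsilon_j\overline{M_{j\ell}}$, which is the claim.
\end{proof}

The next lemma writes the obstruction to modularity as a superposition of exponentials in $z$. This representation is that of \cite[Lemma 3.1]{BM}. The two-variable completion and the Gaussian integral in our proof are used in a similar way in \cite[Sections 2--4]{BN}.

\begin{lemma}\label{lem:trans}
We have
\begin{equation}\label{htrans}
h_j(\tau)=-z^{\frac32}\sum_{\ell\in\{0,1\}}\overline{\chi_{j\ell}}\,\big(h_\ell(w)+E_\ell(z)\big),
\end{equation}
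where, with $\delta_{\ell,0}$ the Kronecker delta,
\[
E_\ell(z)=\frac{\delta_{\ell,0}\sqrt k}{2\sqrt2\pi\sqrt z}-\frac1{16\pi^2kz}\sum_{\substack{-k<g\leq k\\g\equiv\ell\ (\mathrm{mod}\ 2)}}e\left(-\frac{g^2h'}{4k}\right)\int_\R f_{k,g}\left(\frac u2\right)e^{-\kappa zu^2}du.
\]
\end{lemma}

\begin{proof}
By (\ref{chi}), the identity
\[
\mathcal H_j\left(\frac hk+\frac i{kz},-\frac hk+\frac i{k\zeta}\right)=-z^{\frac32}\sum_{\ell\in\{0,1\}}\overline{\chi_{j\ell}}\,\mathcal H_\ell\left(\frac{h'+iz}k,\frac{-h'+i\zeta}k\right)
\]
holds for $\zeta=\overline z$. Both sides are holomorphic for $\re(z),\re(\zeta)>0$, and differentiation in $z$ and $\overline z$ shows that they have the same Taylor series at $(1,1)$. They therefore agree everywhere. We let $\zeta\to0^+$, using (\ref{trivial}) and dominated convergence. The left side tends to $h_j(\tau)$, and we obtain (\ref{htrans}) with
\begin{align*}
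E_\ell(z)&=\frac1{4\sqrt2\pi}\int_0^\infty\frac{\Theta_\ell\big(it-\frac{h'}k\big)}{\left(t+\frac zk\right)^{\frac32}}\,dt
=\frac{\sqrt k}{4\sqrt2\pi}\sum_{r\in\ell+2\Z}e\left(-\frac{r^2h'}{4k}\right)\int_0^\infty\frac{e^{-\kappa r^2t}}{(t+z)^{\frac32}}\,dt.
\end{align*}
For $r=0$ the last integral equals $2/\sqrt z$. For $r\neq0$ we insert
\[
(t+z)^{-\frac32}=\frac{2\kappa^{\frac32}}{\sqrt\pi}\int_\R u^2e^{-\kappa(t+z)u^2}du
\]
and integrate over $t$, which gives
\[
2\sqrt{\frac\kappa\pi}\int_\R\frac{u^2e^{-\kappa zu^2}}{u^2+r^2}\,du
=2\sqrt{\frac\kappa\pi}\int_\R\frac{ue^{-\kappa zu^2}}{u-ir}\,du
=-\frac{\sqrt{2k}}{\pi z}\int_\R\frac{e^{-\kappa zu^2}}{(u-ir)^2}\,du.
\]
The first step adds an odd function to the integrand, and the second is an integration by parts. Since $|u-ir|^{-2}\leq r^{-2}$, we may sum over $r$ under the integral sign. The factor $e(-\frac{r^2h'}{4k})$ depends only on $r$ modulo $2k$, and the expansion $\pi^2\sinh^{-2}(\pi x)=\sum_{p\in\Z}(x-ip)^{-2}$ at $x=\frac{u-ig}{2k}$ yields
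\begin{equation}\label{partial}
\sum_{\substack{r\in g+2k\Z\\r\neq0}}\frac1{(u-ir)^2}=\frac1{4k^2}f_{k,g}\left(\frac u2\right).
\end{equation}
The stated formula for $E_\ell$ follows.
\end{proof}

\subsection{A sum over horocycles}

The following proposition takes the place of the Farey dissection. For modular forms, the corresponding identity on Ford circles is \cite[Proposition 1]{GO}.

\begin{proposition}\label{prop:horo}
Let $F$ be holomorphic on $\HH$ with period $1$. Suppose that $F(\tau)\ll y^\delta$ on $\Gamma L$ for some $\delta>0$. Then
\[
\int_LF(\tau)\,d\tau=\sum_{k=1}^\infty\sum_{\substack{0\leq h<k\\(h,k)=1}}\frac1{ik}\int_{V_k}F\left(\frac hk+\frac i{kz}\right)\frac{dz}{z^2},
\]
where $V_k$ is the line $\re(z)=\frac{\sqrt3}2k$, oriented upwards. The series converges absolutely.
\end{proposition}

\begin{proof}
By periodicity, $A(\gamma):=\int_{\gamma L}F(\tau)\,d\tau$ depends only on the coset $\Gamma_\infty\gamma$. The cosets correspond to the bottom rows $\pm(c,d)$, so the hypothesis gives
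\[
\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\int_{\gamma L}|F(\tau)|\,|d\tau|\ll\int_L\ \sum_{(c,d)\in\Z^2\setminus\{0\}}\frac{|dw|}{|cw+d|^{2+2\delta}}<\infty.
\]
Since $S$ interchanges the endpoints of $L$, Cauchy's Theorem shows that $A(\gamma S)=-A(\gamma)$. As $\gamma\mapsto\gamma S$ permutes the cosets, we conclude that
\[
\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}A(\gamma)=0.
\]
The trivial coset contributes $\int_LF(\tau)\,d\tau$. Every other coset contains exactly one matrix $\gamma_{h,k}T^r$ with $0\leq h<k$, $(h,k)=1$, and $r\in\Z$, because this matrix has bottom row $(k,kr-h')$. The segments $T^rL$ fill out the line $\rho+\R$, and so
\[
\sum_{r\in\Z}A\left(\gamma_{h,k}T^r\right)=\int_{\rho+\R}\frac{F(\gamma_{h,k}w)}{(kw-h')^2}\,dw=-\frac1{ik}\int_{V_k}F\left(\frac hk+\frac i{kz}\right)\frac{dz}{z^2}.
\]
In the last step we substituted $w=\frac{h'+iz}k$, noting that $z$ moves down $V_k$ as $w$ moves to the right. Summing over $h$ and $k$ gives the claim.
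\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

The function $F(\tau):=f_j(\tau)e(-\frac{N\tau}4)$ has period $1$, and its integral over $L$ is $\alpha_j(n)$. By Lemma \ref{lem:growth}, Proposition \ref{prop:horo} applies with $\delta=\frac12$. It remains to evaluate the integral over $V_k$ for one fixed pair $(h,k)$.

Recall Laplace's formula (see \cite[Lemma 1]{GO}): for $s>1$ and $x>0$,
\[
\frac1{2\pi i}\int_{V_k}z^{-s}e^{xz}\,dz=\frac{x^{s-1}}{\Gamma(s)}.
\]
For $x\leq0$ the integral vanishes, as one sees by moving the line to the right. Expanding $e^{\kappa N/z}$ in its power series, which converges uniformly on $V_k$, we obtain for $\nu>0$ and $b\in\R$
\begin{equation}\label{bessel}
B_\nu(b):=\frac1{2\pi i}\int_{V_k}e^{\kappa\left(bz+\frac Nz\right)}\frac{dz}{z^{\nu+1}}
=\begin{cases}\left(\frac bN\right)^{\frac\nu2}I_\nu\left(\frac\pi k\sqrt{bN}\right)&\text{if }b>0,\\0&\text{if }b\leq0.\end{cases}
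\end{equation}

Put $P(w):=\prod_{m\geq1}(1-e(mw))^{-6}$. Equation (\ref{eta}) and Lemmas \ref{lem:mult} and \ref{lem:trans} give
\[
\frac1{z^2}F\left(\frac hk+\frac i{kz}\right)=e\left(-\frac{hn}k\right)z^{-\frac72}\,e^{\kappa\left(z+\frac Nz\right)}P(w)\sum_{\ell\in\{0,1\}}\psi_{j\ell}\,\big(h_\ell(w)+E_\ell(z)\big).
\]
We insert the Fourier series of $P$ and $h_\ell$ and the formula for $E_\ell$. The right side then becomes a superposition of the integrands in (\ref{bessel}), with $\nu\in\{\frac52,3,\frac72\}$. On $V_k$, the moduli of $e^{\kappa z}$, $e(w)$, and $e^{-\kappa zu^2}$ do not depend on $z$, the factor $e^{\kappa N/z}$ is bounded, and $|z|^{-\nu-1}$ is integrable. Also $f_{k,g}$ is bounded on $\R$ by (\ref{partial}). Fubini's Theorem therefore allows us to integrate over $z$ first.

A term $e(\lambda w)$ is a constant multiple of $e^{-4\lambda\kappa z}$. Every non-constant term of $P$ or $h_\ell$ has $\lambda\geq\frac34$, so it leads to $b\leq-2$ and contributes zero. We may thus replace $P$ by $1$ and $h_\ell$ by $-\frac1{12}\delta_{\ell,0}$. In the integral over $u$ we then have $b=1-u^2$, so only $|u|<1$ contributes. Hence the term of the pair $(h,k)$ in Proposition \ref{prop:horo} is exactly
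\begin{multline*}
e\left(-\frac{hn}k\right)\Bigg(-\frac{\pi\psi_{j0}}{6k}B_{\frac52}(1)+\frac{\psi_{j0}}{\sqrt{2k}}B_3(1)\\
-\frac1{8\pi k^2}\sum_{\ell\in\{0,1\}}\sum_{\substack{-k<g\leq k\\g\equiv\ell\ (\mathrm{mod}\ 2)}}\psi_{j\ell}\,e\left(-\frac{g^2h'}{4k}\right)\int_{-1}^1f_{k,g}\left(\frac u2\right)B_{\frac72}\left(1-u^2\right)du\Bigg).
\end{multline*}
By (\ref{bessel}), summing over $h$ produces the $k$th terms of the three series in Theorem \ref{th:main}.

Finally, $|K_{j,0}(n,0;k)|\leq k$ and $I_\nu(x)\ll x^\nu$ as $x\to0$, so the terms of the first two series are $O(k^{-\frac52})$. The total converges absolutely by Proposition \ref{prop:horo}, and hence so does the third series. This completes the proof. \qed

\end{document}
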